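# A short proof of the functional central limit theorem for time-varying empirical spectral processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlhaus and Polonik (2009) proved that the empirical spectral process of a locally stationary linear time series converges weakly to a Gaussian process. A short proof is given that needs no cumulant expansions, exponential inequalities or covering numbers. It rests on one moment bound for quadratic forms and on the decay of the Haar coefficients of functions of bounded variation. The proof also shows that the entropy condition of the theorem can be dropped and that four moments of the innovations suffice. The accompanying exponential and maximal inequalities follow from the same moment bound.

## 1. Introduction

A locally stationary time series in the sense of Dahlhaus (1997) has a spectral density that changes with time. Many statistics for such series are weighted integrals of the pre-periodogram of Neumann and von Sachs (1997). Centred, scaled and indexed by the weight function, they form the empirical spectral process. For stationary series, this process was studied under entropy conditions by Dahlhaus (1988) and, with finite fourth moments, by Mikosch and Norvaiša (1997). Gaussian locally stationary series were treated by Dahlhaus and Polonik (2006).

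The general functional central limit theorem is Theorem 2.11 of Dahlhaus and Polonik (2009), cited below as DP. Its proof computes covariances with explicit remainders and bounds cumulants of every order by means of indecomposable partitions. It then smooths the index functions, derives an exponential inequality and applies chaining. We know of no other proof in this generality. Among related results, Preuß, Vetter and Dette (2013) consider rectangles, Gaussian innovations and smooth coefficients, and Phandoidaen and Richter (2022) develop a time-domain theory based on bracketing entropy.

The proof given here uses two observations. First, once two moving average lags are fixed, the process is a quadratic form in independent variables whose coefficients are controlled by Bessel's inequality. The resulting moment bound reduces asymptotic normality to the finitely dependent case, and Parseval's identity gives the variance. Second, the variation bounds that DP impose on the index class make Haar coefficients decay geometrically. Fourth moments are then enough for equicontinuity.

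The individual techniques are not new. Truncation to a finite moving average is the textbook approach to sample autocovariances (Brockwell and Davis (1991), Section 7.3). Series expansions were used for uniform limit theorems on stationary periodograms by Grenander and Rosenblatt (1957) and by Bardet, Doukhan and León (2008). Bounding a random Haar series level by level is familiar from the Lévy–Ciesielski construction of Brownian motion (Ciesielski (1961)), and Neumann and von Sachs (1997) already expand the pre-periodogram in tensor product wavelets. That bounded variation can replace entropy conditions is known from Radulović, Wegkamp and Zhao (2017) and Kroll (2024). Their extension results take weak convergence over rectangles as an input, and we do not use them.

Section 2 states the results and Section 3 gives two examples. The proofs are in Section 4. They use no result of DP.

## 2. The empirical spectral process and its limit

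### 2.1. The model

Write $V(g)$ for the total variation of a function of one variable and $\|\cdot\|_p$ for the norm of $L^p(P)$.

**Assumption 2.1.** *For $t=1,\dots,n$,*
$$X_{t,n}=\sum_{j\in\mathbf Z}a_{t,n}(j)\,\varepsilon_{t-j},$$
*where the $\varepsilon_t$ are i.i.d. with mean $0$, variance $1$ and $\kappa_4:=\mathbf E\varepsilon_0^4-3<\infty$. There are a summable sequence $(w_j)$, a constant $C$ and functions $a(\cdot,j):(0,1]\to\mathbf R$ such that, for all $t,n,u,j$,*
$$\max\{|a_{t,n}(j)|,\ |a(u,j)|,\ V(a(\cdot,j))\}\le w_j,\qquad \sum_{t=1}^n|a_{t,n}(j)-a(t/n,j)|\le C. \tag{1}$$

The time-varying spectral density is
$$f(u,\lambda)=\frac1{2\pi}\Big|\sum_j a(u,j)e^{-\mathrm ij\lambda}\Big|^2 .$$
It is bounded, and even in $\lambda$. We set $a_{t,n}(j)=0$ and $X_{t,n}=0$ for $t\notin\{1,\dots,n\}$, and $a(u,j)=0$ for $u\notin(0,1]$.

### 2.2. The functional central limit theorem

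Let $D=(0,1]\times[-\pi,\pi]$, and denote the inner product and norm of $L^2(D)$ by $\langle\cdot,\cdot\rangle$ and $\rho_2$. For integers $t,k$ put $t^\pm=\lfloor t+1/2\pm k/2\rfloor$. The pre-periodogram is
$$J_n(t/n,\lambda)=\frac1{2\pi}\sum_k X_{t^+,n}X_{t^-,n}\,e^{-\mathrm ik\lambda}.$$
For a measurable index function $\phi:D\to\mathbf R$, let
$$F_n(\phi)=\frac1n\sum_{t=1}^n\int_{-\pi}^{\pi}\phi(t/n,\lambda)J_n(t/n,\lambda)\,d\lambda,\qquad F(\phi)=\langle\phi,f\rangle .$$
The empirical spectral process and its centred version are
$$E_n=\sqrt n\,(F_n-F),\qquad \tilde E_n=\sqrt n\,(F_n-\mathbf EF_n).$$

The mixed difference of $\phi$ over $[u,u']\times[\lambda,\lambda']$ is $\phi(u',\lambda')-\phi(u,\lambda')-\phi(u',\lambda)+\phi(u,\lambda)$. Let $V^2(\phi)$ be the supremum, over finite rectangular grids in $D$, of the sum of the absolute mixed differences over the cells. Put
$$\|\phi\|_{BV}=\max\Big\{\sup_D|\phi|,\ \sup_uV(\phi(u,\cdot)),\ \sup_\lambda V(\phi(\cdot,\lambda)),\ V^2(\phi)\Big\}.$$

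**Theorem 2.2 (Functional limit theorem).** *Let Assumption 2.1 hold and let $\Phi$ be any class with $\tau:=\sup_{\phi\in\Phi}\|\phi\|_{BV}<\infty$. Then $E_n$ converges weakly in $\ell^\infty(\Phi)$ to a tight centred Gaussian process $E$ with covariance*
$$\begin{aligned}\Gamma(\phi,\psi)={}&2\pi\int_0^1\!\!\int_{-\pi}^{\pi}\phi(u,\lambda)\,[\psi(u,\lambda)+\psi(u,-\lambda)]\,f(u,\lambda)^2\,d\lambda\,du\\&+\kappa_4\int_0^1\Big(\int_{-\pi}^{\pi}\phi f\,d\lambda\Big)\Big(\int_{-\pi}^{\pi}\psi f\,d\lambda\Big)du .\end{aligned}$$

**Remark 2.3.** (i) Let $H(s)$ be the logarithm of the least number of $\rho_2$-balls of radius $s$ that cover $\Phi$. Theorem 2.11 of DP is Theorem 2.2 with three additional hypotheses:

- $w_j=O(|j|^{-1}\log^{-1-\kappa}|j|)$ for some $\kappa>0$;
- $\mathbf E|\varepsilon_0|^k\le C_\varepsilon^k$ for all $k$, which is equivalent to $|\varepsilon_0|\le C_\varepsilon$ almost surely;
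- $H$ has a majorant $\tilde H$, continuous and strictly decreasing, with $\int_0^1\tilde H(s)^2\,ds<\infty$.

Their finite-dimensional result, Theorem 2.5, is covered by taking $\Phi$ finite.

(ii) DP conjecture in their Section 2.4 that the moment condition can be much weakened for smaller classes $\Phi$. Theorem 2.2 confirms this without shrinking $\Phi$. Four moments are necessary in general, since $E_n(1)=n^{-1/2}\sum_t(\varepsilon_t^2-1)$ when $X_{t,n}=\varepsilon_t$.

### 2.3. Exponential inequalities

The next result plays no part in the proof of Theorem 2.2. We include it because the finite-sample inequalities of DP have uses of their own. Let
$$\rho_{2,n}(\phi)^2=\frac1n\sum_{t=1}^n\int_{-\pi}^\pi\phi(t/n,\lambda)^2\,d\lambda,\qquad \tau_2=\sup_{\phi\in\Phi}\rho_2(\phi).$$

**Theorem 2.4 (Exponential and maximal inequality).** *Let Assumption 2.1 hold with bounded $\varepsilon_0$. There is a constant $K$, independent of $\phi$ and $\Phi$, such that for all $n\ge2$ and $x\ge2$,*
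$$P\big(|\tilde E_n(\phi)|>Kx\,\rho_{2,n}(\phi)\big)\le e^{-x}\tag{2}$$
*and, if $\tau<\infty$,*
$$P\Big(\sup_{\phi\in\Phi}|E_n(\phi)|>K\Big\{\int_0^{\tau_2}H(s)\,ds+\tau_2x+\frac{\tau\log n}{\sqrt n}\Big\}\Big)\le e^{-x}.\tag{3}$$
*Inequality (3) also holds for $\tilde E_n$.*

**Remark 2.5.** Inequality (2) sharpens Theorem 2.7 of DP by removing a square root from the exponent. Inequality (3) implies their Theorem 2.9, which reads as follows. Put $x=(c_2/4)\sqrt{\eta/\tau_2}$ and $\alpha=\tilde H^{-1}(x)$, and suppose that
$$\eta\ge26L\tau\frac{(\log n)^3}{\sqrt n},\qquad \eta\ge\frac{72}{c_2^2}\int_0^\alpha\tilde H(s)^2\,ds .$$
Then, for suitable constants $c_1,c_2,L$ and outside an exceptional event, the supremum exceeds $\eta$ with probability at most $3c_1e^{-x}$.

To deduce this, take $c_1=e^2$, so that only $x\ge2$ matters. Since $\tilde H\le\tilde H^2$ on $(0,\alpha]$ and $\tilde H\le x$ beyond $\alpha$,
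$$\int_0^{\tau_2}H+\tau_2x\le\int_0^\alpha\tilde H^2+\tau_2x^2\le c_2^2\eta .$$
The threshold in (3) is therefore at most $\eta$ if $c_2$ is small and $L$ is large. No exceptional event is needed.

## 3. Applications

**Example 3.1 (Testing stationarity).** For $0\le v\le1$ and $0\le\mu\le\pi$, let $\phi_{v,\mu}(u,\lambda)=(1_{(0,v]}(u)-v)1_{[0,\mu]}(\lambda)$; compare Dahlhaus (2009) and Preuß, Vetter and Dette (2013). Here $\tau\le2$. If $f$ does not depend on $u$, then $F(\phi_{v,\mu})=0$, and
$$\sqrt n\,\sup_{v,\mu}|F_n(\phi_{v,\mu})|\xrightarrow{\mathcal D}\sup_{v,\mu}|E(\phi_{v,\mu})|$$
for any innovations with four moments.

**Example 3.2 (A class with large entropy).** Theorem 2.2 applies to the class of all $\phi(u,\lambda)=g(u)$ with $|g|\le1$ and $V(g)\le1$. This class contains the $2^M$ step functions with values in $\{0,1/M\}$ on $M$ equal intervals. By the Gilbert–Varshamov bound, $e^{cM}$ of them are at mutual distance at least $c/M$, for some $c>0$. Hence $H(s)\ge c'/s$ for small $s$, and the entropy condition of DP fails.

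## 4. Proofs: functional limit theorem and exponential inequalities

Assumption 2.1 holds throughout. The letter $K$ denotes constants that depend only on $(w_j)$, $C$ and the law of $\varepsilon_0$. Sums over $t$ run from $1$ to $n$. Besides Doob's $L^2$ inequality, we use three textbook facts.

**(A)** If $(Y_s)$ is strictly stationary, $q$-dependent, centred, square integrable and uncorrelated, then $n^{-1/2}\sum_{s=1}^nY_s\xrightarrow{\mathcal D}N(0,\mathbf EY_0^2)$ (Brockwell and Davis (1991), Theorem 6.4.2).

**(B)** Suppose that $Z_{n,m}\xrightarrow{\mathcal D}N(0,\sigma_m^2)$ for each $m$, and that $\sigma_m\to\sigma$ and $\sup_n\|Z_n-Z_{n,m}\|_2\to0$ as $m\to\infty$. Then $Z_n\xrightarrow{\mathcal D}N(0,\sigma^2)$ (ibid., Proposition 6.3.9).

**(C)** Processes with bounded paths on a totally bounded semimetric space converge weakly to a tight limit if their finite-dimensional distributions converge and they are asymptotically uniformly equicontinuous in probability (van der Vaart and Wellner (1996), Theorems 1.5.4 and 1.5.7).

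We begin by passing to a process that is defined on all of $L^2(D)$. For $\psi\in L^2(D)$, let
$$\psi_k(u)=\frac1{2\pi}\int_{-\pi}^\pi\psi(u,\lambda)\cos(k\lambda)\,d\lambda,\qquad \psi_{t,k}=n\int_{(t-1)/n}^{t/n}\psi_k(u)\,du,$$
$$W_n(\psi)=n^{-1/2}\sum_{t,k}\psi_{t,k}\big(X_{t^+,n}X_{t^-,n}-\mathbf EX_{t^+,n}X_{t^-,n}\big).$$
Note that $t^+-t^-=k$, and that the shifts $t^\pm-t$ depend only on $k$ and have modulus at most $|k|$. Only $|k|<n$ contributes, so $W_n$ is a continuous linear functional on $L^2(D)$. All random suprema below are lower semicontinuous functions of finitely many random variables, hence measurable. Since $X_{t^+,n}X_{t^-,n}$ is even in $k$,
$$\tilde E_n(\phi)=W_n(\phi^{(n)}),\qquad\text{where }\phi^{(n)}(u,\lambda)=\phi(\lceil nu\rceil/n,\lambda).\tag{4}$$
Put $\xi_{r,s}=\varepsilon_r\varepsilon_s-\mathbf E\varepsilon_r\varepsilon_s$ and $A^{i,j}_{t,k}=a_{t^+,n}(i)\,a_{t^-,n}(j)$, so that $|A^{i,j}_{t,k}|\le w_iw_j$. Multiplying out the moving averages gives the absolutely convergent expansion
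$$W_n=\sum_{i,j}W_n^{i,j},\qquad W_n^{i,j}(\psi)=n^{-1/2}\sum_{t,k}\psi_{t,k}\,A^{i,j}_{t,k}\,\xi_{t^+-i,\,t^--j}.\tag{5}$$

One inequality handles all discretization errors. If $g$ has bounded variation on $\mathbf R$ and $|\sigma(u)-u|\le\delta$, then
$$\int_0^1|g(\sigma(u))-g(u)|\,du\le2\delta V(g).\tag{6}$$
Indeed, the integrand is at most $v(u+\delta)-v(u-\delta)$, where $v(x)$ is the variation of $g$ on $(-\infty,x]$. Apply (6) to $\phi(\cdot,\lambda)$, extended by constants, and note that $u\mapsto\lceil nu\rceil$ is monotone. For $\|\phi\|_{BV}\le1$ this gives
$$\|\phi^{(n)}\|_{BV}\le1,\qquad \int_D|\phi^{(n)}-\phi|\le\frac Kn,\qquad \rho_2(\phi^{(n)}-\phi)\le\frac K{\sqrt n}.\tag{7}$$
With $t=\lceil nu\rceil$, (1) and (6) give $\int_0^1|a_{t^\pm,n}(j)-a(u,j)|\,du\le\{C+6(1+|k|)w_j\}/n$, because $a(\cdot,j)$ has variation at most $3w_j$ on $\mathbf R$. Hence
$$\int_0^1\big|A^{i,j}_{\lceil nu\rceil,k}-a(u,i)a(u,j)\big|\,du\le\frac Kn\{w_i+w_j+(1+|k|)w_iw_j\}.\tag{8}$$

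The first lemma rests on a moment bound for quadratic forms of the kind found in Whittle (1960). The martingale inequality (9) in its proof is known (Rio (2009); see also Pinelis (1994)).

**Lemma 4.1 (Moments).** *For $p\ge2$ and $\psi\in L^2(D)$,*
$$\|W_n^{i,j}(\psi)\|_p\le M_p\,w_iw_j\,\rho_2(\psi),$$
*provided that $M_p:=p\,(2\|\varepsilon_0\|_p^2+\|\xi_{0,0}\|_p)$ is finite. This remains true if every diagonal variable $\xi_{s,s}$, in (5) and in $M_p$, is replaced by $z(\varepsilon_s)$, where $\mathbf Ez(\varepsilon_0)=0$.*

**Proof.** Martingale differences $Y_s\in L^p$ satisfy
$$\Big\|\sum_sY_s\Big\|_p^2\le(p-1)\sum_s\|Y_s\|_p^2.\tag{9}$$
To see this, let $\|S\|_p>0$, $\mathbf E(Y\mid S)=0$ and $g(x)=\|S+xY\|_p^2$. By Jensen's inequality $g$ is minimal at $0$, so $g>0$ and $g'(0)=0$. Differentiation and Hölder's inequality give
$$g''(x)\le2(p-1)\|S+xY\|_p^{2-p}\,\mathbf E\big(|S+xY|^{p-2}Y^2\big)\le2(p-1)\|Y\|_p^2 .$$
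Thus $g(1)\le g(0)+(p-1)\|Y\|_p^2$, which is also true if $S=0$. Now (9) follows by induction.

For a finite array $(b_{rs})$, write
$$\sum_{r,s}b_{rs}\xi_{r,s}=\sum_sb_{ss}\xi_{s,s}+\sum_s\varepsilon_s\sum_{r<s}(b_{rs}+b_{sr})\varepsilon_r .$$
Applying (9) once to the first sum and twice to the second bounds the $L^p$ norm by $M_p(\sum b_{rs}^2)^{1/2}$. For fixed $i,j$, the map $(t,k)\mapsto(t^+-i,t^--j)$ is one-to-one. So $W_n^{i,j}(\psi)$ is such a form, and the inequalities of Jensen and Bessel give
$$\sum_{r,s}b_{rs}^2\le\frac{w_i^2w_j^2}n\sum_{t,k}\psi_{t,k}^2\le w_i^2w_j^2\int_0^1\sum_k\psi_k(u)^2\,du\le w_i^2w_j^2\rho_2(\psi)^2.\qquad\square$$

**Lemma 4.2 (Asymptotic normality).** *For every $\psi\in L^2(D)$, $W_n(\psi)\xrightarrow{\mathcal D}N(0,\Gamma(\psi,\psi))$.*

**Proof.** For $d\ge0$ and $g\in L^2(\mathbf R)$ with bounded support, put
$$S_{n,d}(g)=\sqrt n\sum_{s\in\mathbf Z}\xi_{s,s-d}\int_{(s-1)/n}^{s/n}g(u)\,du .$$
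The variables $\xi_{s,s-d}$ ($s\in\mathbf Z$, $d\ge0$) are uncorrelated, with variance $\kappa_4+2$ for $d=0$ and $1$ otherwise. Hence $\|S_{n,d}(g)\|_2^2\le K\int g^2$. Moreover,
$$\sum_{d=0}^qS_{n,d}(g_d)\xrightarrow{\mathcal D}N\Big(0,\ (\kappa_4+2)\int g_0^2+\sum_{d=1}^q\int g_d^2\Big).\tag{10}$$
For step functions $g_d$, this follows by applying (A) on each common interval of constancy: the sums over different intervals become independent after a bounded number of terms are deleted. The general case follows by (B).

Both $W_n(\psi)$ and $\Gamma(\psi,\psi)$ depend only on the part of $\psi$ that is even in $\lambda$, so let $\psi$ be even. Then $\psi^{[m]}:=\sum_{|k|\le m}\psi_k(u)e^{\mathrm ik\lambda}$ tends to $\psi$ in $L^2(D)$. By Lemma 4.1 with $p=2$, the variables
$$Z_{n,m}=\sum_{|i|,|j|\le m}W_n^{i,j}(\psi^{[m]})$$
satisfy $\sup_n\|W_n(\psi)-Z_{n,m}\|_2\to0$ as $m\to\infty$.

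Fix $m$. By (5), $Z_{n,m}$ is a sum over the finitely many triples with $|i|,|j|,|k|\le m$. The term belonging to $(i,j,k)$ equals
$$S_{n,|k-i+j|}\big(g_n(\cdot-r/n)\big),\qquad g_n(u)=\psi_{\lceil nu\rceil,k}\,A^{i,j}_{\lceil nu\rceil,k}\,1_{(0,1]}(u),$$
where $r=\max(t^+-i,t^--j)-t$ depends on neither $t$ nor $n$. The first factor of $g_n$ is a local average of $\psi_k$ and converges to $\psi_k$ in $L^2$. The second is bounded and, by (8), converges in measure to $a(\cdot,i)a(\cdot,j)$. Since translation is continuous in $L^2$, we may replace $g_n(\cdot-r/n)$ by $\psi_k\,a(\cdot,i)a(\cdot,j)$ with an error $o_P(1)$. Collecting the triples with $k-i+j=\pm d$ yields
$$Z_{n,m}=S_{n,0}(\gamma_0)+2\sum_{d=1}^{3m}S_{n,d}(\gamma_d)+o_P(1),$$
where the functions $\gamma_d=\gamma_{-d}$ are defined by
$$\sum_d\gamma_d(u)e^{\mathrm id\lambda}=G_m(u,\lambda):=\psi^{[m]}(u,\lambda)\Big|\sum_{|j|\le m}a(u,j)e^{-\mathrm ij\lambda}\Big|^2 .$$
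By (10) and Parseval's identity, $Z_{n,m}$ is asymptotically centred normal with variance
$$2\sum_{d\in\mathbf Z}\int_0^1\gamma_d^2+\kappa_4\int_0^1\gamma_0^2=\frac1\pi\rho_2(G_m)^2+\kappa_4\int_0^1\Big(\frac1{2\pi}\int_{-\pi}^\pi G_m\,d\lambda\Big)^2du .$$
As $m\to\infty$, $G_m\to2\pi\psi f$ in $L^2(D)$, so this variance tends to $\Gamma(\psi,\psi)$. Now apply (B). $\square$

**Lemma 4.3 (Equicontinuity).** *The set $\mathcal B=\{\psi:\|\psi\|_{BV}\le2\}$ is totally bounded for $\rho_2$, and*
$$\omega_n(\delta):=\sup\{|W_n(\psi)|:\psi\in\mathcal B,\ \rho_2(\psi)\le\delta\}$$
*satisfies $\lim_{\delta\to0}\sup_n\mathbf E\,\omega_n(\delta)=0$.*

**Proof.** Take the orthonormal Haar basis on each side of $D$. Level $0$ is the constant function, and level $l\ge1$ consists of $2^{l-1}$ functions with disjoint supports. Let $\mathcal H_{lm}$ be the set of products of a function of level $l$ in $u$ and one of level $m$ in $\lambda$. It has at most $2^{l+m}$ elements, and these sets together form an orthonormal basis of $L^2(D)$. We claim that, for $\psi\in\mathcal B$,
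$$\sum_{h\in\mathcal H_{lm}}|\langle\psi,h\rangle|\le\min\big\{K2^{-(l+m)/2},\ 2^{(l+m)/2}\rho_2(\psi)\big\}.\tag{11}$$
The second bound follows from the Cauchy–Schwarz and Bessel inequalities. For the first, let $l,m\ge1$, $\alpha=2^{-l}$ and $\beta=2\pi2^{-m}$. If the support of $h$ has lower left corner $(u,\lambda)$, then
$$\langle\psi,h\rangle=(4\alpha\beta)^{-1/2}\int_0^\alpha\!\!\int_0^\beta\Delta_h(x,y)\,dy\,dx,$$
where $\Delta_h(x,y)$ is the mixed difference of $\psi$ over $[u+x,u+x+\alpha]\times[\lambda+y,\lambda+y+\beta]$. For fixed $(x,y)$, these rectangles are distinct cells of one grid, so $\sum_h|\Delta_h(x,y)|\le2$. The sum in (11) is therefore at most $(\alpha\beta)^{1/2}$. If exactly one level is $0$, the same calculation applies with first differences in the other variable. If both are $0$, use $|\psi|\le2$.

By (11), the Haar series converges in $L^2(D)$ uniformly over the bounded set $\mathcal B$. Hence $\mathcal B$ is totally bounded.

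To use fourth moments of $W_n$, we truncate its diagonal. (If $\mathbf E\varepsilon_0^8<\infty$, as in DP, one can simply take $\zeta_s=0$ below.) Fix $R>0$ and let $\zeta_s$ be $\varepsilon_s^21_{\{|\varepsilon_s|>R\}}$ minus its mean. Write $W_n=W_n'+W_n''$, where $W_n'$ is given by (5) with $\xi_{s,s}$ replaced by the bounded variable $\xi_{s,s}-\zeta_s$. Lemma 4.1 with $p=4$ gives
$$\mathbf E\max_{h\in\mathcal H_{lm}}|W_n'(h)|\le\Big(\sum_{h\in\mathcal H_{lm}}\mathbf EW_n'(h)^4\Big)^{1/4}\le K_R\,2^{(l+m)/4}.$$
By continuity, $W_n'(\psi)=\sum_h\langle\psi,h\rangle W_n'(h)$. So (11) yields
$$\mathbf E\sup_{\psi\in\mathcal B,\ \rho_2(\psi)\le\delta}|W_n'(\psi)|\le K_R\sum_{l,m\ge0}\min\big\{K2^{-(l+m)/4},\ 2^{3(l+m)/4}\delta\big\}.$$
The right side does not depend on $n$ and tends to $0$ with $\delta$, by dominated convergence.

The diagonal terms in (5) are those with $i=j+k$. Thus
$$W_n''(\psi)=n^{-1/2}\sum_{j,k}\sum_t\psi_{t,k}\,A^{j+k,j}_{t,k}\,\zeta_{t^--j}.$$
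For $\psi\in\mathcal B$, the sequence $t\mapsto\psi_{t,k}$ has supremum norm and variation at most $2$. For fixed $j,k$, the variables $\zeta_{t^--j}$ are independent. Summation by parts and Doob's inequality give
$$\mathbf E\sup_{\psi\in\mathcal B}|W_n''(\psi)|\le\frac4{\sqrt n}\sum_{j,k}\mathbf E\max_{s\le n}\Big|\sum_{t\le s}A^{j+k,j}_{t,k}\zeta_{t^--j}\Big|\le8\Big(\sum_jw_j\Big)^2\|\zeta_0\|_2 .$$
This tends to $0$ as $R\to\infty$. Let first $\delta\to0$ and then $R\to\infty$. $\square$

The bias is treated essentially as in DP.

**Lemma 4.4 (Bias).** *If $\|\phi\|_{BV}\le1$ and $n\ge2$, then $|\mathbf EF_n(\phi)-F(\phi)|\le K(\log n)/n$.*

**Proof.** Integration by parts gives
$$\Big|\int_{-\pi}^\pi g(\lambda)\cos(k\lambda)\,d\lambda\Big|\le\frac{V(g)}{|k|}\qquad(k\ne0),\tag{12}$$
so $|\phi_k(u)|\le K/(1+|k|)$ for all $k$. From the definitions,
$$\mathbf EF_n(\phi)-F(\phi^{(n)})=\sum_{j,k}\int_0^1\phi_k(\lceil nu\rceil/n)\big\{A^{j+k,j}_{\lceil nu\rceil,k}-a(u,j+k)a(u,j)\big\}\,du .$$
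Use (8) for $|k|<n$, and $A^{j+k,j}_{t,k}=0$ for $|k|\ge n$. The absolute value is then at most
$$\frac Kn\sum_{|k|<n}\frac1{1+|k|}+\frac Kn\sum_{j,k}w_{j+k}w_j\le\frac{K\log n}n .$$
Finally, $|F(\phi^{(n)})-F(\phi)|\le K/n$ by (7). $\square$

**Proof of Theorem 2.2.** By scaling, assume $\tau\le1$. Then (4), (7) and Lemmas 4.3 and 4.4 give
$$\sup_{\phi\in\Phi}|E_n(\phi)-W_n(\phi)|\le\omega_n(Kn^{-1/2})+\frac{K\log n}{\sqrt n}\xrightarrow{P}0 .$$
It therefore suffices to treat $W_n$. This process is linear and $\Gamma$ is a symmetric bilinear form. By Lemma 4.2 and the Cramér–Wold device, its finite-dimensional distributions converge to centred normal laws with covariance $\Gamma$. The set $\mathcal B$ contains $\Phi$ and all differences of its elements, so Lemma 4.3 gives total boundedness and equicontinuity. The theorem follows from (C). $\square$

**Proof of Theorem 2.4.** For bounded innovations, Lemma 4.1 gives
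$$\|W_n(\psi)\|_p\le Kp\,\rho_2(\psi)\qquad(p\ge2),\tag{13}$$
a bound of the type of Hanson and Wright (1971). Since $\rho_2(\phi^{(n)})=\rho_{2,n}(\phi)$, (4) and Markov's inequality with $p=x$ prove (2).

For (3) we use the chaining argument of Dudley (1967). Given $N$ functions $\psi$ with $\rho_2(\psi)\le\delta$, inequality (13) with $p=x+\log N$ shows that
$$\big\|\max_\psi|W_n(\psi)|\big\|_x\le N^{1/p}Kp\,\delta\le eK(x+\log N)\delta .$$
Put $\delta_l=2^{-l}\tau_2$ and $\pi_0\phi=0$. For $l\ge1$, let $\pi_l\phi$ be a point nearest to $\phi$ in a minimal $\delta_l$-net. By continuity, $W_n(\phi)=\sum_{l\ge1}W_n(\pi_l\phi-\pi_{l-1}\phi)$. At step $l$ there are at most $e^{2H(\delta_l)}$ differences, each of norm at most $3\delta_l$. Hence
$$\Big\|\sup_{\phi\in\Phi}|W_n(\phi)|\Big\|_x\le K\sum_{l\ge1}\delta_l\{x+H(\delta_l)\}\le K\Big\{\tau_2x+\int_0^{\tau_2}H(s)\,ds\Big\}.\tag{14}$$

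It remains to compare $W_n$ with $\tilde E_n$ and $E_n$. For $u_0<u_1<\cdots<u_q$, the variations of the functions $\phi(u_r,\cdot)-\phi(u_{r-1},\cdot)$ add up to at most $V^2(\phi)$. Together with (12) and $V(\phi_0)\le\tau$, this gives $V(\phi_k)\le K\tau/(1+|k|)$. The $X_{t,n}$ are uniformly bounded, so (4) and (6) yield, almost surely and for all $\phi\in\Phi$,
$$|\tilde E_n(\phi)-W_n(\phi)|\le\frac K{\sqrt n}\sum_{|k|<n}V(\phi_k)\le\frac{K\tau\log n}{\sqrt n}.$$
By Lemma 4.4, the same bound holds with $E_n$ in place of $\tilde E_n$. Markov's inequality applied to (14) completes the proof. $\square$

## References

Bardet, J.-M., Doukhan, P. and León, J.R. (2008). Uniform limit theorems for the integrated periodogram of weakly dependent time series and their applications to Whittle's estimate. *J. Time Ser. Anal.* **29** 906–945.

Brockwell, P.J. and Davis, R.A. (1991). *Time Series: Theory and Methods*, 2nd ed. New York: Springer.

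Ciesielski, Z. (1961). Hölder conditions for realizations of Gaussian processes. *Trans. Amer. Math. Soc.* **99** 403–413.

Dahlhaus, R. (1988). Empirical spectral processes and their applications to time series analysis. *Stochastic Process. Appl.* **30** 69–83.

Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25** 1–37.

Dahlhaus, R. (2009). Local inference for locally stationary time series based on the empirical spectral measure. *J. Econometrics* **151** 101–112.

Dahlhaus, R. and Polonik, W. (2006). Nonparametric quasi maximum likelihood estimation for Gaussian locally stationary processes. *Ann. Statist.* **34** 2790–2824.

Dahlhaus, R. and Polonik, W. (2009). Empirical spectral processes for locally stationary time series. *Bernoulli* **15** 1–39.

Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *J. Funct. Anal.* **1** 290–330.

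Grenander, U. and Rosenblatt, M. (1957). *Statistical Analysis of Stationary Time Series.* New York: Wiley.

Hanson, D.L. and Wright, F.T. (1971). A bound on tail probabilities for quadratic forms in independent random variables. *Ann. Math. Statist.* **42** 1079–1083.

Kroll, M. (2024). Extension of process convergence with application to Chatterjee's rank correlation. arXiv:2408.11547.

Mikosch, T. and Norvaiša, R. (1997). Uniform convergence of the empirical spectral distribution function. *Stochastic Process. Appl.* **70** 85–114.

Neumann, M.H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. *Ann. Statist.* **25** 38–76.

Phandoidaen, N. and Richter, S. (2022). Empirical process theory for locally stationary processes. *Bernoulli* **28** 453–480.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

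Preuß, P., Vetter, M. and Dette, H. (2013). A test for stationarity based on empirical processes. *Bernoulli* **19** 2715–2749.

Radulović, D., Wegkamp, M. and Zhao, Y. (2017). Weak convergence of empirical copula processes indexed by functions. *Bernoulli* **23** 3346–3384.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* **22** 146–163.

van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes.* New York: Springer.

Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. *Theory Probab. Appl.* **5** 302–305.
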